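\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\seen}{\mathit{seen}}
\newcommand{\owner}{\mathit{owner}}
\newcommand{\crit}{\mathit{critical}}
\newcommand{\frozen}{\mathit{frozen}}
\newcommand{\para}[1]{\medskip\noindent\emph{#1.}}

\title{Deciding When Safety Implies Liveness\\ in First-Order Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A liveness-to-safety transformation rests on a safety property that is known to imply liveness. For first-order transition systems, existing methods prove this implication by hand for fixed forms of safety property. The user must then adapt the proof to these forms, for example by adding temporal prophecy. We show that the implication itself is decidable. The safety property may be any sentence about an earlier state, a later state and the fair events between them, written in stratified first-order logic with linear integer and real arithmetic. We decide whether it excludes all fair executions, also under assumptions of finiteness, well-foundedness or well-quasi-ordering. For each fixed depth of stratification the problem is coNEXPTIME-complete, the same as unsatisfiability in effectively propositional logic. The resulting transformation loses no precision beyond the safety property itself, and it includes every proof by temporal prophecy. In particular, well-foundedness is decidable for transitive relations in the array property fragment. The main technical step is a finite criterion for solving linear systems whose unknowns are indexed by tuples of time points.
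\end{abstract}

\section{Introduction}

A deductive proof of liveness usually has two parts. The first establishes a safety property of the system: a rank decreases, or an abstract state never repeats. The second shows that no fair infinite execution has this property. For systems specified in first-order logic, solvers check the first part, and tools such as Ivy~\cite{ivy} keep it within a decidable fragment. The second part is not first-order. It is proved once, on paper, for a particular form of safety property.

Padon \emph{et al.}~\cite{popl18}, building on the finite-state method of~\cite{biere}, take this form to be the absence of \emph{abstract lassos}. Padon, Hoenicke, McMillan, Podelski, Sagiv and Shoham~\cite{prophecy} show that this can be too coarse. They refine it with \emph{temporal prophecy}, that is, with formulas about the future chosen by the user. Later methods offer ranking rules and libraries of ranking constructors~\cite{mcmillan,implicit,timers}. All of these are sufficient conditions. When one fails, the user cannot tell whether the known facts about the system are too weak or the rule is unable to use them.

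In this paper we give a decision procedure for the second part. The user states a \emph{summary}, a sentence that relates any two states of an execution and the fair events between them. That the system satisfies its summary is a safety property. We call a summary \emph{conclusive} if no fair infinite sequence of states satisfies it. We show that conclusiveness is decidable for stratified sentences, the logic in which Ivy's safety proofs are normally written, extended with functions into $\Z$ and $\Real$.

Such procedures were known when a state is a fixed tuple of numbers~\cite{dang,ramseyla}, or a word or tree over a finite alphabet~\cite{to,ramseyaut}. Here a state is a possibly infinite structure, with relations of any arity and unboundedly many numbers. An existential quantifier in the summary chooses a new witness for every \emph{pair} of time points, and numeric functions are applied to these witnesses. This leads to infinite linear systems with unknowns indexed by tuples of time points. Compactness does not help: the constraints $0\le x_j<x_i$ for $i<j$ have integer solutions on every finite prefix, but not on the whole sequence.

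Our contributions are as follows.
\begin{enumerate}
\item Conclusiveness of stratified summaries is decidable, and coNEXPTIME-complete at each fixed depth (Theorem~\ref{thm:main}). A negative answer comes with a finite description of a counterexample.
\item The resulting transformation is exact relative to the summary (Corollary~\ref{cor:exact}), and it includes abstract lassos with arbitrary temporal prophecy (Proposition~\ref{prop:prophecy}).
\item Solvability of time-indexed linear systems of any arity, over the positive integers or reals, has a finite criterion (Theorem~\ref{thm:growth}).
\item Well-foundedness of transitive relations in the array property fragment is decidable (Corollary~\ref{cor:arrays}). The procedure also verifies well-orders whose types are cofinal in $\varepsilon_0$ (Proposition~\ref{prop:eps}).
\end{enumerate}
Liveness of first-order systems remains undecidable, and a live system need not have a conclusive stratified summary. What we remove is the imprecision in passing from the summary to liveness.

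\section{Illustrative Example}
\label{sec:example}

Consider the ticket protocol with task queues from~\cite{prophecy}. An idle thread $x$ takes the next ticket $m(x)$ and waits. When the service counter $s$ reaches its ticket, it enters the critical section and chooses an arbitrary $q(x)\in\N$. Each of its further steps decrements $q(x)$. At $q(x)=0$ it increments $s$ and becomes idle. There may be infinitely many threads, each scheduled infinitely often. We want to show that no thread $c$ waits forever. So we start from any reachable state in which $c$ waits, keep only the steps that leave $c$ waiting, and show that there is no fair execution.

Abstract lassos alone do not prove this, because the values of $q$ are chosen after the abstraction is fixed. The proof in~\cite{prophecy} adds the prophecy formula $\exists x.\,\lozenge\square\,\crit(x)$ and a witness for it.

\para{A summary in place of prophecy}
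Mark the symbols of the earlier state by ${}^\circ$, and let $\seen(x)$ say that $x$ took a step between the two states. Let $\owner(x)$ say that $x$ is not idle and $m(x)=s$. The non-idle threads hold consecutive distinct tickets starting at $s$, so any two states of an execution satisfy:
\begin{align*}
& m(c)=m^\circ(c)\ \wedge\ s^\circ\le s\le m(c)\ \wedge\ \exists x.\,\owner^\circ(x),\\
& \forall x.\ s=s^\circ\wedge\owner^\circ(x)\ \to\ \owner(x)\wedge\big(\crit^\circ(x)\vee\seen(x)\to\crit(x)\big),\\
& \forall x.\ s=s^\circ\wedge\owner^\circ(x)\wedge\crit^\circ(x)\ \to\ 0\le q(x)\le q^\circ(x)\wedge\big(\seen(x)\to q(x)<q^\circ(x)\big).
\end{align*}
This summary is conclusive. In a fair sequence satisfying it, $s$ is eventually constant. Some thread is then the owner forever. It eventually becomes and remains critical, and its counter decreases infinitely often. The user need not supply this argument, since conclusiveness is decided from the three formulas alone.

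\para{Why the question is delicate}
Let $\le$ be a fixed well-quasi-order, and let each state contain a finite set $S$. Compare the summaries
\[
\exists x.\,S^\circ(x)\wedge\forall y.\,(S(y)\to x\not\le y)
\qquad\text{and}\qquad
\exists x.\,S(x)\wedge\forall y.\,(S^\circ(y)\to y\not\le x).
\]
The first is conclusive by Higman's lemma~\cite{higman}. The second is not. Rado's well-quasi-order~\cite{rado} has elements $y_{ij}$ for $i<j$, with $y_{ij}\le y_{kl}$ iff either $i=k$ and $j\le l$, or $j<k$. Let $S=\{y_{ij}\mid i<j\}$ at time $j$. Then $y_{ij}$ witnesses the second summary for the times $i<j$.

No state repeats in this counterexample. Still, it has a finite description: its elements are named by tuples of time points, and every atomic fact depends only on the order of these points. We will show that a counterexample of this kind exists whenever any counterexample does, once numbers are described by their rates of growth.

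\section{Preliminaries}

\subsection{Stratified First-Order Logic}

We use many-sorted logic with uninterpreted sorts and two \emph{numeric} sorts, interpreted as $\Z$ and $\Real$. Relation and function symbols take arguments of uninterpreted sorts only. Functions, including constants, may have any result sort. An atom is a relation symbol applied to terms, an equality within an uninterpreted sort, or a linear equation or inequality with integer coefficients within one numeric sort. No quantifier occurs under a negation.

A set of formulas is \emph{stratified} if its universal quantifiers range over uninterpreted sorts and its \emph{sort graph} is acyclic. This graph has an edge from each argument sort to the result sort of every function symbol that occurs after Skolemization. The \emph{depth} is the length of a longest path. Effectively propositional logic (EPR) is the case of depth $0$ without numeric sorts. Existential numeric quantifiers are allowed, so divisibility by a constant is expressible.

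Liveness proofs also use assumptions that are not first-order. We give them a common form.

\begin{definition}[Chain condition]
A \emph{chain condition} is a quantifier-free formula $\theta(\bar z;\bar x,\bar y)$ whose variables have uninterpreted sorts, with $\bar x$ and $\bar y$ of the same sorts. A \emph{chain} for $\theta$ is a tuple $\bar c$ and an infinite sequence $\bar a_0,\bar a_1,\dots$ such that $\theta(\bar c;\bar a_p,\bar a_q)$ holds for all $p<q$. A structure satisfies the condition if it contains no chain.
\end{definition}

The condition $F(\bar z,x)\wedge x\ne y$ says that every set $\{x\mid F(\bar z,x)\}$ is finite. The condition $y<x$ says that a strict order is well-founded, and $x\not\le y$ says that a quasi-order is a well-quasi-order.

\subsection{Fair Transition Systems}

Fix a vocabulary $\Sigma$, some of whose symbols are declared \emph{rigid}, and a finite set $\Theta$ of chain conditions over $\Sigma$. A \emph{state} is a $\Sigma$-structure satisfying $\Theta$. Thus $\Theta$ belongs to the intended semantics, or is established separately. Fix also a finite set of further relation symbols, called \emph{events}.

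A \emph{run} is a sequence of states $s_0,s_1,\dots$ with a common domain and a common interpretation of the rigid symbols, together with an interpretation $p_i$ of each event $p$ at each time $i$. An infinite run is \emph{fair} if, for every event $p$, every tuple of the appropriate sorts belongs to $p_i$ for infinitely many $i$.

A \emph{fair transition system} $T$ consists of an initial condition, a transition formula, and a formula $\beta_p(\bar x)$ over $\Sigma$ for each event. Its \emph{traces} are the runs that obey the first two and in which $p_i$ is the set defined by $\beta_p$ in $s_i$. These formulas need not be stratified. By the tableau construction, a first-order system satisfies a first-order LTL formula iff an effectively constructed fair transition system has no fair trace~\cite[Thm.~1]{prophecy}. We therefore study the absence of fair traces.

\section{Liveness-to-Safety with Summaries}

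\subsection{Safety Property: Validity of a Summary}

Let $\Sigma^\circ$ be a copy of $\Sigma$. For times $i<j$ of a run, the \emph{segment} $[i,j]$ is the structure that interprets $\Sigma^\circ$ as in $s_i$, interprets $\Sigma$ as in $s_j$, and interprets a new symbol $\seen_p$ as $\bigcup_{i\le l<j}p_l$ for each event $p$.

\begin{definition}[Summary]
A \emph{summary} is a sentence $R$ over $\Sigma^\circ$, $\Sigma$ and the symbols $\seen_p$. A run \emph{satisfies} $R$ if all its segments do. The summary is \emph{valid} for $T$ if every finite trace of $T$ satisfies it. It is \emph{conclusive} if no fair run satisfies it. It is \emph{stratified} if $\{R\}\cup\Theta$ is.
\end{definition}

Validity is a safety property. A monitor saves the state at a nondeterministic time, accumulates the relations $\seen_p$, and checks $R$ after every later step. An inductive invariant can prove this in the usual way. Conclusiveness does not mention $T$, and it quantifies over all domains, finite or infinite.

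\begin{theorem}[Decidability]
\label{thm:main}
Given $R$ and $\Theta$ with $R$ a stratified summary, it is decidable whether $R$ is conclusive. For inputs of size $n$ and depth $d$, one can construct a quantifier-free formula of linear integer arithmetic, of size $2^{n^{d+O(1)}}$, that is unsatisfiable iff $R$ is conclusive. Each satisfying assignment describes a fair run satisfying $R$. For every fixed bound on the depth, the problem is coNEXPTIME-complete.
\end{theorem}

We prove the theorem in \S\ref{sec:decide}. It yields the following transformation.

\begin{corollary}[Soundness and exactness]
\label{cor:exact}
Let $R$ be a stratified summary that is valid for $T$, and let $\Psi$ be the formula of Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $\Psi$ is unsatisfiable, then $T$ has no fair trace.
\item If $\Psi$ is satisfiable, then no sound argument excludes fair runs from $R$ and $\Theta$ alone.
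\item Suppose that every model of $R$ whose two $\Sigma$-parts are states is a segment of a finite trace of $T$. Then $T$ has a fair trace iff $\Psi$ is satisfiable.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two claims restate the theorem. For the third, take a fair run satisfying $R$. Its first state is reachable in $T$. For each $i$, there is a nonempty path of $T$ from $s_i$ to $s_{i+1}$ along which each event $p$ accumulates exactly $p_i$. Concatenating these paths gives a fair trace.
\end{proof}

Hence liveness is decidable for every class of systems whose segments are effectively definable by stratified sentences.

\subsection{Temporal Prophecy as a Special Case}

We recall the safety property of~\cite{prophecy}, whose vocabularies contain only relations and constants. Let $D_i$ be the finite set of values taken by constants in $s_0,\dots,s_i$. An interval from $i$ to $j$ is \emph{fair} if every fairness constraint, for every tuple from $D_i$, holds at some state in the interval. An \emph{abstract lasso} consists of times $i\le j<k$ such that the intervals from $0$ to $i$ and from $j$ to $k$ are fair, and $s_j$ and $s_k$ agree on $D_i$. A proof by temporal prophecy builds a system $T_W$ from the chosen formulas and witnesses, and shows that $T_W$ has no abstract lasso.

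\begin{proposition}
\label{prop:prophecy}
If $T_W$ has no abstract lasso, then $T_W$, extended with history variables, has a valid and conclusive EPR summary.
\end{proposition}

\begin{proof}
Let $i^*$ be the least time such that the interval from $0$ to $i^*$ is fair, or $\infty$ if there is none. Add a rigid set $D_0$, sets $D$ and $F$ that equal $D_j$ and $D_{\min(j,i^*)}$ at time $j$, and a flag $\frozen$ that holds iff $i^*\le j$. Let $\Theta$ say that the three sets are finite. Write $\mathit{All}(U)$ for the universal sentence saying that $\seen_p$ contains all tuples from $U$, for every $p$. Take the conjunction of
\begin{align*}
&\mathit{All}(D_0)\to\frozen,\qquad \frozen^\circ\to\frozen\wedge F=F^\circ,\\
&\frozen^\circ\wedge\mathit{All}(D^\circ)\to\text{the two states of $T_W$ differ on $F$}.
\end{align*}
Each conjunct is existential or universal, so this is an EPR sentence. The first two conjuncts are valid by construction, and the third because there is no abstract lasso.

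In a fair run satisfying the summary, $\frozen$ eventually holds, and from then on $F$ is a fixed finite set. Some later state $s_j$ therefore agrees on $F$ with infinitely many $s_k$. For large $k$, the segment $[j,k]$ satisfies $\mathit{All}(D^\circ)$. This contradicts the third conjunct.
\end{proof}

So prophecy remains available for stating facts about a system. It is never needed for drawing the conclusion from a stratified summary.

\section{Deciding Conclusiveness}
\label{sec:decide}

We first express the existence of a counterexample as a satisfiability problem with explicit time. We then describe its uninterpreted part by Ramsey's theorem and its numeric part by rates of growth.

\subsection{Making Time Explicit}

A \emph{timed specification} has an additional sort $\mathit{Time}$, interpreted as $(\N,<)$. This sort may be used like an uninterpreted sort, except that no function returns it. The specification consists of a universal sentence and finitely many chain conditions, which together are stratified.

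\begin{lemma}
\label{lem:time}
From a stratified summary $R$ one can compute, in polynomial time, a timed specification that has a model iff $R$ is not conclusive.
\end{lemma}

\begin{proof}
Give each non-rigid symbol one time argument and each $\seen_p$ two. Let $R(i,j)$ be $R$ with $\Sigma^\circ$ read at $i$, $\Sigma$ read at $j$, and $\seen_p$ read at $(i,j)$. The sentence is the Skolemization of $\forall i<j.\,R(i,j)$, together with
\[
\forall i<j<k.\ \forall\bar x.\ \ \seen_p(i,k,\bar x)\leftrightarrow\seen_p(i,j,\bar x)\vee\seen_p(j,k,\bar x)
\]
for each event $p$. All new edges of the sort graph leave $\mathit{Time}$, so it stays acyclic. The chain conditions are those of $\Theta$, with time as an extra parameter, and for each event
\[
\theta_p(i,\bar x;\,j,k)\ :=\ i<j<k\ \wedge\ \neg\seen_p(i,j,\bar x).
\]
The latter says that, for all $i$ and $\bar x$, $\seen_p(i,j,\bar x)$ holds for all but finitely many $j$.

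A fair run satisfying $R$ gives a model. Conversely, given a model, let $p_l$ be $\seen_p(l,l+1,\cdot)$. The displayed axiom makes $\seen_p(i,j,\cdot)$ the union of the $p_l$ for $i\le l<j$, and $\theta_p$ gives fairness.
\end{proof}

\para{Normal form}
We make three changes that preserve satisfiability. They take polynomial time and, together with Lemma~\ref{lem:time}, increase the depth by at most two.

First, add a constant to each uninterpreted sort. Replace equality on these sorts by new relation symbols, with universal axioms making them a congruence for all symbols. A model of the result gives a model of the original by taking the quotient. Chains in the quotient lift to chains of representatives, so the chain conditions are preserved.

Second, write each numeric function as a difference of two functions with \emph{positive} values. Write numeric constants as multiples of a symbol $\one$, one for each numeric sort, which denotes $1$.

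Third, every numeric atom is now a sign condition on a homogeneous linear form $\ell(\bar x)$. Introduce relations $P^+_\ell,P^0_\ell,P^-_\ell$ and a positive function $v_\ell$ of the sort of $\ell$. Require, for all $\bar x$, that at least one of the three relations holds and that
\[
P^+_\ell(\bar x)\to\ell(\bar x)-v_\ell(\bar x)=0,\qquad
P^0_\ell(\bar x)\to\ell(\bar x)=0,\qquad
P^-_\ell(\bar x)\to\ell(\bar x)+v_\ell(\bar x)=0.
\]
These relations then record the sign of $\ell$, and we use them in place of the numeric atoms.

A \emph{normal} specification thus consists of a universal sentence $\Phi$, chain conditions, and \emph{guarded equations} of the three displayed forms. Numeric terms occur only in the guarded equations, and equality on uninterpreted sorts does not occur.

\subsection{Shapes and Repetitions}

Regard each time point as a constant of sort $\mathit{Time}$, and consider ground terms and atoms built with these constants. The \emph{shape} of a tuple of ground expressions is obtained by renumbering its time points as $1,\dots,m$, preserving their order. A predicate or function on tuples is \emph{invariant} if it depends only on their shape. By stratification, ground terms have bounded size. So tuples of a given length have finitely many shapes, and an invariant predicate on them is a finite table.

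\begin{definition}[Repetition]
A triple $(\bar c,\bar a,\bar a')$ of tuples of ground terms is a \emph{repetition} if
\[
\bar a=\bar t(\bar j,\bar k)\qquad\text{and}\qquad\bar a'=\bar t(\bar j,\bar k'),
\]
where $(\bar j,\bar k)$ lists the time points of $\bar a$ in increasing order, the increasing tuple $\bar k'$ lies entirely above $\bar k$, and $\bar k$ lies entirely above the time points of $\bar c$. The tuples $\bar j$ and $\bar k$ may be empty.
\end{definition}

The points of $\bar c$ and $\bar j$ play the role of the prefix of a lasso, and $\bar k,\bar k'$ play the role of its two repeating states.

\begin{lemma}
\label{lem:rep}
An invariant predicate $\theta(\bar z;\bar x,\bar y)$ on ground terms has a chain iff it holds on some repetition.
\end{lemma}

\begin{proof}
Given a repetition, choose blocks $\bar k_0<\bar k_1<\cdots$ above $\bar j$ and the points of $\bar c$. For $p<q$, the triple $(\bar c,\bar t(\bar j,\bar k_p),\bar t(\bar j,\bar k_q))$ has the shape of that repetition. This gives a chain.

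Given a chain, pass to a subsequence in which all $\bar a_p$ have the same shape. Then $\bar a_p=\bar t(\bar\imath_p)$ for increasing tuples $\bar\imath_p$. Thin it further so that each coordinate of $\bar\imath_p$ is constant or strictly increasing in $p$. A coordinate below a constant one is bounded, so the constant coordinates form an initial segment $\bar j$. Write $\bar\imath_p=(\bar j,\bar k_p)$. Choose $p$ with $\bar k_p$ above the points of $\bar c$, and $q>p$ with $\bar k_q$ above $\bar k_p$. Then $(\bar c,\bar a_p,\bar a_q)$ is a repetition.
\end{proof}

\subsection{Growth Tables}

Fix one numeric sort. Its ground function applications, together with $\one$, form the set $X$ of \emph{unknowns}. An unknown is determined by its shape and its time points. We may therefore write it as $u(i_1,\dots,i_r)$, with $i_1<\dots<i_r$ and $u$ from a finite set.

An \emph{invariant system} $E$ is given by finitely many \emph{templates}. A template is a homogeneous linear equation with integer coefficients over time points $1,\dots,m$, not all of which need occur in it. The system consists of the images of the templates under all increasing maps $\{1,\dots,m\}\to\N$.

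\begin{definition}[Growth table]
A \emph{growth table} for $E$ consists of an invariant total preorder $\preceq$ on $X$, with equivalence $\sim$ and strict part $\prec$, and an invariant function $(e,x)\mapsto g_e(x)$ from $X\times X$ to $\Z$, such that:
\begin{itemize}
\item[(G1)] each $g_e$ is a solution of $E$;
\item[(G2)] $g_e(x)=0$ if $x\prec e$, and $g_e(x)\ge1$ if $x\sim e$;
\item[(G3)] between any two unknowns there are finitely many $\sim$-classes.
\end{itemize}
The table is \emph{integral} if in addition
\begin{itemize}
\item[(G4)] $\one\preceq x$ for all $x$, and $g_\one(\one)=1$.
\end{itemize}
\end{definition}

The preorder compares orders of magnitude, and $g_e$ gives the component of a solution at the magnitude of $e$. Condition (G3) says that the predicate $z\preceq x\preceq z'\wedge x\not\sim y$, with parameters $z,z'$, has no chain. By Lemma~\ref{lem:rep} it is equivalent to:
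\begin{itemize}
\item[(G3$'$)] for every repetition $((z,z'),x,x')$ with $z\preceq x\preceq z'$, we have $x\sim x'$.
\end{itemize}
Hence all the conditions can be checked on finitely many shapes.

For example, the template $u(1)=u(2)+v(1,2)$ says that $u$ strictly decreases. Put $\one\succ u(0)\succ u(1)\succ\cdots$ and $v(i,j)\sim u(i)$. For $e\sim u(i)$, let $g_e$ be $1$ on $u(l)$ for $l\le i$ and on $v(l,l')$ for $l\le i<l'$, and $0$ elsewhere. Let $g_\one$ be $1$ on $\one$ and $0$ elsewhere. This is a growth table, and it is not integral.

\begin{theorem}[Solvability of invariant systems]
\label{thm:growth}
An invariant system $E$ has a solution in positive reals with $\one=1$ iff it has a growth table. It has a solution in positive integers with $\one=1$ iff it has an integral growth table.
\end{theorem}

\begin{proof}
\emph{From a table to a solution.}
By (G3), the classes can be numbered in increasing order by an interval $J\subseteq\Z$, with the class of $\one$ numbered $0$. Choose a representative $e_n$ of class $n$, with $e_0=\one$. Since $g$ is invariant, $|g|$ has a maximum $B$. Put $b=B+2$ and
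\[
f(x)=\sum_{n\in J}b^{\,n}\,g_{e_n}(x).
\]
Let $x$ lie in class $n$. By (G2), the terms with index above $n$ vanish. So the series converges absolutely, and
\[
f(x)\ \ge\ b^{\,n}-B\sum_{k\ge1}b^{\,n-k}\ =\ b^{\,n}\Big(1-\frac{B}{B+1}\Big)\ >\ 0.
\]
Each equation has finitely many unknowns, so $f$ solves $E$ by (G1). Dividing by $f(\one)$ gives the required real solution. If the table is integral, then $J\subseteq\N$. In that case each $f(x)$ is a finite sum of integers, and $f(\one)=g_\one(\one)=1$.

\medskip\noindent
\emph{From a solution to a table.}
Let $f$ be a positive solution with $f(\one)=1$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$. A property holds for \emph{almost all} increasing tuples $(i_1,\dots,i_m)$ if it holds for $\mathcal U$-many $i_1$, then for $\mathcal U$-many $i_2$, and so on. This defines an ultrafilter on increasing $m$-tuples. A quantifier over a coordinate that the property does not mention can be dropped.

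Given finitely many unknowns, let $\sigma$ range over the increasing maps from their time points to $\N$. Write $\lim_\sigma$ for the limit along the above ultrafilter, which exists in every compact Hausdorff space. It is unchanged if $\sigma$ is also defined on further time points.

\smallskip\noindent\emph{Step 1: the preorder.} Put
\[
\rho(x,e)=\lim_\sigma\frac{f(\sigma x)}{f(\sigma e)}\in[0,\infty],
\qquad\quad x\preceq e\iff\rho(x,e)<\infty .
\]
Both are invariant. The relation is reflexive. It is transitive because a product of bounded ratios is bounded, and total because $\rho(e,x)=1/\rho(x,e)$. Moreover, $x\prec e$ iff $\rho(x,e)=0$, and $x\sim e$ iff $0<\rho(x,e)<\infty$.

To check (G3$'$), take a repetition with $x=t(\bar j,\bar k)$, $x'=t(\bar j,\bar k')$ and $z\preceq x\preceq z'$. Let $\bar l$ list $\bar j$ and the time points of $z,z'$; these all lie below $\bar k$. There is a constant $C>0$ such that, for almost all $\sigma$,
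\[
f(\sigma z)/C\ \le\ f(\sigma x)\ \le\ C\,f(\sigma z').
\]
The outer terms depend only on $\sigma\bar l$. So for almost all values of $\sigma\bar l$, the limit $L$ of $f(\sigma x)$ over $\sigma\bar k$ lies in $(0,\infty)$. The limit of $f(\sigma x')$ over $\sigma\bar k'$ is the same number $L$. For almost all $(\sigma\bar k,\sigma\bar k')$, both values then lie in $[L/2,2L]$. Thus $1/4\le\rho(x,x')\le4$, and $x\sim x'$.

\smallskip\noindent\emph{Step 2: a solution at the magnitude of $e$.}
Fix the shape of an unknown $e$ with $r$ time points. We take time points from the linear order
\[
I=\N+\{p_1\}+\N+\dots+\{p_r\}+\N
\]
and place $e$ on $p_1,\dots,p_r$. The unknowns $X(I)$ and equations $E(I)$ are defined as over $\N$, and $\rho$ and $\preceq$ are read from shapes. Every position of finitely many time points relative to those of $e$ occurs in $I$.

Let $V$ be the real vector space with basis $X(I)$. Let $W\subseteq V$ be spanned by the linear forms of the equations in $E(I)$, and let $V_e$ be spanned by the unknowns $x\preceq e$. The map $x\mapsto\rho(x,e)$ defines a linear functional on $V_e$.

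We claim that it vanishes on $V_e\cap W$. An element $\sum_x c_x\,x$ of this space is a combination of finitely many template instances. Every increasing map $\sigma$ from their time points and those of $e$ to $\N$ sends these instances into $E$. Hence $\sum_x c_xf(\sigma x)=0$. Dividing by $f(\sigma e)$ and taking the limit gives $\sum_x c_x\rho(x,e)=0$, as claimed.

The functional therefore extends to a functional $h$ on $V$ that vanishes on $W$. In other words, $h$ is a real solution of $E(I)$ with $h(x)=\rho(x,e)$ for all $x\preceq e$.

\smallskip\noindent\emph{Step 3: making it invariant.}
Choose a linear map $\Lambda:\Real^{\N}\to\Real$ that sends each eventually constant sequence to its eventual value. Such a map exists by extending a basis, and it ignores any finite number of terms. For $x\in X(I)$, let $y_1<\dots<y_q$ be its time points other than $p_1,\dots,p_r$. Let each $y_a$ vary over the copy of $\N$ that contains it, and put
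\[
\bar h(x)=\Lambda_{y_1}\Lambda_{y_2}\cdots\Lambda_{y_q}\,h(x).
\]
Given $y_1,\dots,y_{a-1}$, all but finitely many values of $y_a$ keep the points increasing, so this is well defined.

The value $\bar h(x)$ depends only on the shape of $(e,x)$. If $x\preceq e$, then $h$ equals $\rho(x,e)$ on all variants of $x$ that are used, so $\bar h(x)=\rho(x,e)$.

Finally, $\bar h$ solves $E(I)$. Take a template instance and apply $\Lambda$ in the same manner to all its time points other than $p_1,\dots,p_r$. If such a point does not occur in an unknown $x$, then the corresponding $\Lambda$ acts, in the term $h(x)$, on an eventually constant sequence and has no effect. Each $h(x)$ therefore becomes $\bar h(x)$, and linearity preserves the equation.

\smallskip\noindent\emph{Step 4: integer entries.}
The function $\bar h$ is a finite list of reals, one for each shape of $(e,x)$. It satisfies finitely many homogeneous linear equations with integer coefficients: those expressing (G1), and $\bar h(x)=0$ for $x\prec e$. It also satisfies the strict inequalities $\bar h(x)>0$ for $x\sim e$. Rational points are dense in the solution space of the equations, so some rational list satisfies all these conditions. Clearing denominators gives $g_e$. Doing this for each shape of $e$ gives a growth table.

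\smallskip\noindent\emph{Step 5: the integral case.}
Suppose that $f$ takes positive integer values. Then $\rho(\one,x)\le1$, so $\one\preceq x$ for all $x$. If $x\sim\one$, then $\rho(x,\one)$ is a positive integer, and $f(\sigma x)=\rho(x,\one)$ for almost all $\sigma$.

We look for an invariant function $c:X\to\Z$ that solves $E$ and satisfies $c(x)=\rho(x,\one)$ for $x\sim\one$. This is a finite system of integer linear equations, with one variable for each shape. For every $n\ge1$, the function $x\mapsto\lim_\sigma(f(\sigma x)\bmod n)$ solves it modulo $n$. By the Smith normal form, a finite system that is solvable modulo every $n$ is solvable in $\Z$. Replace $g_\one$ by such a solution $c$. Since $\one$ is the only unknown of its shape, $g$ remains invariant, and (G1)--(G4) hold.
\end{proof}

\subsection{Indiscernible Lassos}

Fix a normal specification. A \emph{pattern} $\pi$ is an invariant assignment of truth values to the ground atoms of its relation symbols. It defines a Herbrand structure $H_\pi$, whose elements are the non-numeric ground terms and whose time order is that of $\N$. In $H_\pi$, the truth value of every quantifier-free formula without numeric terms is invariant.

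The ground instances of the guarded equations whose guards hold in $H_\pi$ form two invariant systems, $E^{\Z}_\pi$ and $E^{\Real}_\pi$. Their templates are indexed by the shapes of the ground tuples that satisfy the guards.

\begin{definition}[Indiscernible lasso]
An \emph{indiscernible lasso} consists of a pattern $\pi$, an integral growth table for $E^{\Z}_\pi$ and a growth table for $E^{\Real}_\pi$, such that:
\begin{itemize}
\item[(L1)] every ground instance of $\Phi$ holds in $H_\pi$;
\item[(L2)] for each chain condition $\theta$, the formula $\theta$ is false in $H_\pi$ on every repetition.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm:lasso}
A normal specification has a model iff it has an indiscernible lasso.
\end{theorem}

\begin{proof}
Given a lasso, $H_\pi$ satisfies $\Phi$ by (L1). It satisfies the chain conditions by (L2) and Lemma~\ref{lem:rep}. Theorem~\ref{thm:growth} gives positive values of the right sorts to all unknowns. Different tuples of ground terms give different unknowns, so these values define numeric functions on $H_\pi$. They satisfy the guarded equations.

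Conversely, let $M$ be a model. A ground atom has at most $w$ time points, for some $w$. For each $k\le w$, color every increasing $k$-tuple of time points by the truth values in $M$ of the ground atoms with exactly these points, listed by shape. There are finitely many colors. By Ramsey's theorem~\cite{ramsey}, some infinite set of time points is homogeneous for all these colorings. Identify this set with $\N$ in increasing order. The truth values in $M$ then form a pattern $\pi$.

Evaluating ground terms in $M$ preserves the truth values of quantifier-free formulas of $H_\pi$. This gives (L1). It also sends chains in $H_\pi$ to chains in $M$, so (L2) follows from Lemma~\ref{lem:rep}. The values of the unknowns in $M$ solve $E^{\Z}_\pi$ and $E^{\Real}_\pi$, and Theorem~\ref{thm:growth} supplies the two tables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:time}, the normal form and Theorem~\ref{thm:lasso}, $R$ is not conclusive iff an indiscernible lasso exists. The proofs turn such a lasso into a fair run.

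Use a Boolean variable for each shape of a ground atom. For each shape of a pair of unknowns of the same sort, use a Boolean variable for $\preceq$ and an integer variable for $g$. The requirements are (L1), (L2), the axioms of a total preorder, (G1), (G2), (G3$'$) and, for the integer sort, (G4). Each of them ranges over tuples of polynomially many ground terms, and each instance is a quantifier-free constraint on our variables. In particular, an instance of (G1) says that a guard implies a linear equation between entries of $g$.

A ground term has size $n^{d+O(1)}$, so each of these tuples has size $N=n^{d+O(1)}$. Such tuples have $2^{O(N\log N)}$ shapes, and one constraint per shape suffices. This gives the stated formula.

Satisfiability of quantifier-free linear integer arithmetic is in NP~\cite{borosh}. For bounded depth, non-conclusiveness is therefore in NEXPTIME. For hardness, let $R$ be an EPR sentence over rigid symbols, with no events and no chain conditions. Then $R$ is conclusive iff it is unsatisfiable, and EPR satisfiability is NEXPTIME-hard~\cite{lewis}.
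\end{proof}

\section{Applications \& Limits}

\para{Array programs}
Let states consist of integer variables and arrays $\Z\to\Z$. We use the array property fragment~\cite{bms} in the following form. An \emph{index term} is a linear term in integer variables. An \emph{array property} is a formula $\forall\bar k.\,G(\bar k)\to V(\bar k)$. Its guard $G$ is a positive Boolean combination of atoms $t\le t'$, where each side is an index term or a variable from $\bar k$. Its body $V$ is a quantifier-free linear formula in which $\bar k$ occurs only in reads $a[k]$, and all other reads are at index terms. A formula of the fragment is $\exists\bar v.\,\psi$, where $\psi$ is a positive Boolean combination of array properties. Here $\bar k$ may be empty.

\begin{corollary}
\label{cor:arrays}
Given a formula $R$ of this fragment over two states, one can decide in NEXPTIME whether some infinite sequence of states satisfies $R$ on all pairs $i<j$. In particular, well-foundedness of transitive relations defined in the fragment is decidable.
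\end{corollary}

\begin{proof}
Introduce an uninterpreted sort $\mathit{Idx}$ and a rigid function $\mathit{val}:\mathit{Idx}\to\Z$, axiomatized to be injective. Arrays become functions $\mathit{Idx}\to\Z$, the variables $\bar k$ range over $\mathit{Idx}$, and guards compare values of $\mathit{val}$. For each index term $t$, add to $\bar v$ a variable $c_t$ of sort $\mathit{Idx}$ with $\mathit{val}(c_t)=t$, and replace $a[t]$ by $a(c_t)$. The result $R'$ is a stratified summary of depth at most $1$.

A sequence satisfying $R$ gives a run satisfying $R'$, with $\mathit{Idx}=\Z$. For the converse we use the projection of~\cite{bms}, applied to the whole run at once. Let $J\subseteq\Z$ be the range of $\mathit{val}$. Let $r(k)$ be the largest element of $J$ that is at most $k$, or $\min J$ if there is none. This map is monotone and fixes $J$. In every state, put $a[k]=a(\mathit{val}^{-1}(r(k)))$.

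For each pair of times, all index terms have values in $J$. Hence their reads are unchanged, and $G(\bar k)$ implies $G(r(\bar k))$. The reads at $\bar k$ equal those at $r(\bar k)$. So every array property that holds over $\mathit{Idx}$ also holds over $\Z$. Since $\psi$ is positive, $R$ holds on all pairs. Now apply Theorem~\ref{thm:main}. For transitive $R$, every infinite path satisfies $R$ on all pairs.
\end{proof}

\para{Strength of the arguments covered}
A transition invariant with finitely many disjuncts, each ranked by natural numbers, bounds the rank of the system by an ordinal below $\omega^\omega$~\cite{blass}. Stratified summaries reach much further, without assuming that any uninterpreted order is well-founded.

\begin{proposition}
\label{prop:eps}
For every $\alpha<\varepsilon_0$ there is a conclusive stratified summary, using only finiteness assumptions, that in some model defines a well-order of type greater than $\alpha$ on states.
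\end{proposition}

\begin{proof}
Take sorts $S_0,\dots,S_n$ with rigid relations $<_k$, axiomatized as strict linear orders. Require $<_0$ to be the lexicographic comparison of two rigid nonnegative integer functions on $S_0$. For $k<n$, add a rigid membership relation between $S_k$ and $S_{k+1}$, with the axiom
\[
\forall a,b.\ \ a<_{k+1}b\ \to\ \exists z.\ z\in b\wedge z\notin a\wedge\forall y.\,\big(z<_ky\to(y\in a\leftrightarrow y\in b)\big).
\]
Let $\Theta$ say that each $a$ has finitely many members. The summary is the conjunction of these axioms with $c<_nc^\circ$, for a non-rigid constant $c$. Its sort graph is $S_n\to\dots\to S_0\to\Z$.

The finite subsets of a well-order of type $\gamma$, compared at the largest element of their symmetric difference, form a well-order of type $2^\gamma$. By induction every $<_k$ is a well-order, so the summary is conclusive. Now take $S_0=\N^2$ and let $S_{k+1}$ consist of all finite subsets of $S_k$. The order types are $\omega^2,\omega^\omega,\omega^{\omega^\omega},\dots$, with supremum $\varepsilon_0$.
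\end{proof}

\para{Limits}
Each of the following three relaxations makes conclusiveness undecidable.
\begin{enumerate}
\item If $R$ is imposed only on consecutive states, it can describe the steps of a counter machine.
\item If stratification is dropped, $R$ can be an arbitrary first-order sentence over rigid symbols.
\item If $R$ may mention an event $p$ at the earlier time itself, and not only through $\seen_p$, then fairness supplies Skolem witnesses. Let $\varphi$ be quantifier-free and rigid, and let $c$ be a non-rigid constant. Some fair run satisfies $\forall x,z.\,p^\circ(x)\to\varphi(x,c^\circ,z)$ iff $\forall x\exists y\forall z.\,\varphi(x,y,z)$ has a model. For one direction, enumerate each element of a countable model infinitely often; the other follows from fairness. Satisfiability of such sentences is undecidable~\cite{kahr}.
\end{enumerate}

\section{Related Work}

Summaries are the transition invariants of Podelski and Rybalchenko~\cite{pr04}, extended with accumulated events. Their rule, size-change termination~\cite{sct} and almost-full relations~\cite{af} use Ramsey-type arguments to justify particular forms of termination proof. For first-order systems, abstract lassos~\cite{popl18,prophecy}, relational rankings~\cite{mcmillan}, implicit rankings~\cite{implicit} and timers~\cite{timers} also come with soundness proofs given in advance. Assumptions of finiteness and well-foundedness are used in~\cite{timers} in the same role as our chain conditions. These methods do not decide whether a given formula is a sound termination argument. Some of them use one-step relations, such as approximations of a decreasing sum, that are not directly summaries in our fragment.

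The closest decision procedures concern Ramsey quantifiers, which assert that a relation has an infinite clique. Schmerl and Simpson~\cite{schmerl} and Dang and Ibarra~\cite{dang} treat linear arithmetic. Bergstr\"a\ss er, Ganardi, Lin and Zetzsche~\cite{ramseyla} eliminate these quantifiers from existential linear arithmetic in polynomial time, and propose the absence of cliques as a termination rule. Automatic relations on words and trees are treated in~\cite{to,ramseyaut}. In~\cite{ramseyla} a state is a finite vector, and witnesses for pairs of states can be replaced by witnesses for single states. Our states are structures under universal quantifiers, and the unknowns may depend on arbitrarily many time points. On the other hand, we decide existence rather than eliminate a quantifier, and we do not mix integers and reals in one atom.

The use of indiscernibles goes back to Ramsey~\cite{ramsey} and to Ehrenfeucht and Mostowski~\cite{em}. Ressayre~\cite{ressayre} and Finkel and Ressayre~\cite{stretch} show that a local sentence has a model of order type $\omega$ iff it has a finite model generated by enough special indiscernibles. Lemma~\ref{lem:rep} and the non-numeric part of Theorem~\ref{thm:lasso} adapt their stretching method to chain conditions and fairness. That method does not cover addition. Theorem~\ref{thm:growth} fills this gap, using the classical decomposition of an ordered group into Archimedean classes.

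Linear systems indexed by data are studied by Hofman and Lasota~\cite{hl} and by Ghosh, Hofman and Lasota~\cite{ghl}. They ask for finite or finitely supported solutions. Our solutions are arbitrary, and their existence depends on time having order type $\omega$.

\section{Conclusion}

For stratified summaries with linear arithmetic, the step from safety to liveness is decidable. At fixed depth it has the same worst-case complexity as checking an EPR verification condition. The user no longer has to fit a valid summary to an abstraction or a ranking rule, and a failed check exhibits a fair run that the summary allows.

We have not implemented the procedure. Its formula is exponentially large even at fixed depth, so a practical version would need to generate shapes on demand. Finding the summary also remains the user's task. Since conclusiveness is preserved by strengthening, an invariant generator for safety can be used for this purpose, with indiscernible lassos as the counterexamples that guide it.

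\end{document}
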